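\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sB}{\mathsf B}\newcommand{\sD}{\mathsf D}
\newcommand{\sG}{\mathsf G}\newcommand{\sL}{\mathsf L}
\newcommand{\sP}{\mathsf P}\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}

\begin{document}

\title{Rotating and non-spherical radiating sources in five-dimensional gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the existence of time-dependent Ricci-flat 5D metrics whose 4D
sub-metric is stationary but need have no spatial symmetry. Every
asymptotically flat stationary vacuum field of non-zero mass is, outside a
large sphere, the limit of a family of such solutions. So is the Kerr field
down to any radius outside the horizon, for any allowed spin. The solutions
are exact, extend to infinity, and obey a uniform error bound. They include
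strong-field rotating versions of Wyman's solutions, previously known only as
a slow-rotation expansion. The induced matter is either a differentially
rotating stiff fluid, or radiation with heat flow and shear viscosity.

PACS number(s): 04.20.Ex, 04.50.Cd
\end{abstract}

\section{INTRODUCTION}

Wyman found that a static, spherically symmetric spacetime can be supported by
a massless scalar field which grows linearly in time.$^1$ His solutions include
a scale-invariant metric, known earlier as a stiff-fluid sphere,$^2$ and one
with a regular centre. Liu and Wesson met the same equations in Kaluza-Klein
theory, where the scalar field sets the size of the fifth dimension.$^3$ They
derived a first-order approximation close to Schwarzschild, and used the
induced-matter formalism$^4$ to obtain a stiff fluid and a radiating source in
4D. The spherical solutions are by now well understood,$^5$ and it is known
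that a scalar field of this kind cannot coexist with a Killing horizon.$^6$
Much less is known about sources which rotate or are deformed. Rotating
solutions exist when the scalar field is independent of time,$^7$ and when it
is complex, massive and oscillating,$^8$ but neither construction allows linear
growth. The closest work is that of Franzin and Smoli\'c, who expanded the
scale-invariant metric to second order in the spin and left open the existence
of an exact, strong-field rotating solution.$^9$ We will prove that such
solutions exist outside an inner boundary, as part of a more general result.
The Schwarzschild field in Ref.~3 can be replaced by a stationary vacuum field
with arbitrary spin and higher multipoles, and the approximation can be
replaced by an exact solution valid out to infinity. The method is gluing,
which has recently been used to insert small black holes into vacuum
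spacetimes.$^{10}$ Here we insert the source at the centre of Wyman's regular
solution, and then work out the two associated 4D solutions.

\section{5D METRICS WITH 4D STATIONARY SOURCES}

We use coordinates $t,x^i,y$ with $i=1,2,3$, and write $r,\theta,\phi$ for the
polar form of $x^i$. The signature is $(-++++)$, opposite to that of Ref.~3.
Matter is measured in units with $8\pi G=c=1$, while the mass $M$ and spin $J$
are a length and a squared length. A field is \emph{stationary} if its
components do not depend on $t$.

The line element
\begin{equation}
dS^2=\Phi^2g_{\alpha\beta}dx^\alpha dx^\beta+\Phi^{-4}dy^2,\qquad \Phi=e^\psi ,
\tag{1}
\end{equation}
with $g$ and $\psi$ independent of $y$, satisfies $R_{AB}=0$ if and only if$^3$
\begin{equation}
\mathcal E(g,\psi)\equiv\bigl(\Ric(g)-6\,d\psi\otimes d\psi,\ \Box_g\psi\bigr)=0 .
\tag{2}
\end{equation}
We look for solutions in which $g$ and $\psi-\lambda t$ are stationary, with
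$\lambda$ a small constant. Since (2) is unchanged by $\psi\to-\psi$, we take
$\lambda>0$ in the proofs. For a symmetric tensor $F$ put
$\bar F=F-\frac12(\mathrm{tr}F)g$ and $\beta F=\mathrm{div}\bar F$. The Bianchi
identity holds for every pair $(g,\psi)$ and reads
\begin{equation}
\sB\,\mathcal E=0,\qquad \sB(F,f)\equiv\beta F+6f\,d\psi .
\tag{3}
\end{equation}

Components of tensors will be taken in the coframe
$(\sqrt{1+\lambda^2r^2}\,dt,\,dx^i)$. The notation $F=O(w)$ means
$|\partial^kF|\le C_kwr^{-k}$ for all $k$, with constants independent of
$\lambda$.

Let $E\subset\mathbb R^3$ be the closed exterior of a smooth sphere (not
necessarily round) which encloses the origin. By a \emph{source} we mean a
smooth stationary vacuum metric $g_0$ on a neighbourhood of
$\mathbb R\times E$ with
\begin{equation}
g_0=g_M+j_0+O(r^{-3}),
\tag{4}
\end{equation}
\begin{equation}
g_M=-\Bigl(1-\frac{2M}r\Bigr)dt^2+\Bigl(1-\frac{2M}r\Bigr)^{-1}dr^2+r^2d\Omega^2,
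\qquad j_0=-\frac{4J}r\sin^2\theta\,dt\,d\phi ,
\tag{5}
\end{equation}
which satisfies one of two conditions:
\begin{itemize}
\item[(a)] $\partial_t$ is timelike on $E$;
\item[(b)] $E$ and $g_0$ are axisymmetric, the components of $g_0$ are
analytic, and at each point some combination of $\partial_t$ and
$\partial_\phi$ is timelike.
\end{itemize}
In case (a) the metric is automatically analytic in stationary harmonic
charts.$^{11}$

Every asymptotically flat stationary vacuum field with $M\ne0$ agrees with Kerr
up to $O(r^{-3})$ in suitable mass-centred coordinates.$^{12}$ For Kerr itself,
take Boyer-Lindquist coordinates $(R,\Theta,\phi)$, put $a_0=J/M$, and define
$x^1+ix^2=(R^2+a_0^2)^{1/2}e^{i\phi}\sin\Theta$, $x^3=R\cos\Theta$. With
$\varrho^2=R^2+a_0^2\cos^2\Theta$ and $\Delta=R^2-2MR+a_0^2$, the metric is
that of Minkowski plus
\[
\frac{2MR}{\varrho^2}(dt-a_0\sin^2\Theta\,d\phi)^2
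+\frac{2MR\varrho^2}{\Delta(R^2+a_0^2)}\,dR^2 .
\]
Since $R=r(1+O(r^{-2}))$, this has the form (4). Thus every such vacuum field
is a source of type (a) outside a large sphere. The Kerr field with
$|a_0|\le M$ is a source of type (b) on $R\ge R_1$, for any $R_1$ outside the
horizon.

\section{CLOSE-TO-KERR APPROXIMATION}

We first need some facts about the spherical class
\begin{equation}
g=-B\,dt^2+A\,dr^2+r^2d\Omega^2,\qquad\psi=\lambda t .
\tag{6}
\end{equation}
With $U=3\lambda^2r^2A/B$, the field equations$^3$ become
\begin{equation}
r\frac{dA}{dr}=A(1-A+U),\qquad r\frac{dU}{dr}=2U(2-A).
\tag{7}
\end{equation}
The function $A-2\ln A+\frac12(U-\ln U)$ is proper on $A,U>0$, and its
derivative with respect to $\ln r$ is $-(A-2)^2$. So every orbit continues to
$r=\infty$ and tends to $(2,1)$, which is a sink with exponents
$-1\pm i\sqrt3$. This recovers the known fact$^5$ that all the solutions
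approach, with relative error of order $1/r$, the scale-invariant metric
\begin{equation}
g_\infty=-6\lambda^2r^2dt^2+2\,dr^2+r^2d\Omega^2 .
\tag{8}
\end{equation}
In terms of $\nu=\sqrt{AB}$ and the mass function defined by $1/A=1-2\mu/r$,
the equations are
\begin{equation}
\frac{d\mu}{dr}=\frac{3\lambda^2r^2A}{2\nu^2},\qquad
\frac{d\nu}{dr}=\frac{3\lambda^2rA^2}{\nu}.
\tag{9}
\end{equation}

Let $g_W$ be the solution which is smooth at the centre$^{1,13}$ and has
$B(0)=1$. Its coefficients depend only on $\lambda r$. We write $N=\sqrt B$,
$\rho=3\lambda^2/B$ and $v=\rho r^2$. For $g_W$ we have $A\ge1$, so $B$
increases and $\rho$ decreases. Hence
$2\mu=\int_0^r\rho r^2dr\ge vr/3$, that is, $A\ge3/(3-v)$. By (7),
$r\,dv/dr=v[3-A(1+v)]$, and this is negative if $v>1$. Therefore
\begin{equation}
v\le1\qquad\text{for }g_W .
\tag{10}
\end{equation}

Next fix $R_0>4|M|$ so large that $\partial E$ lies in $r<R_0$. Let
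$g_{M,\lambda}$ be the solution on $r\ge R_0$ with $\mu=M$ and $\nu=1$ at
$R_0$. While $|2\mu/r|\le\frac34$ and $1\le\nu\le2$, the right sides of (9) are
$O(\lambda^2r^2)$ and $O(\lambda^2r)$. These bounds therefore persist up to
$r=c_0/\lambda$, for a small fixed $c_0$. Let $e$ be the supremum of
$|\mu-\mu_W|+r|\nu-\nu_W|$ on this interval. Subtracting the two copies of (9)
and integrating gives $e\le C+Cc_0^2e$, so $e$ is bounded if $c_0$ is small. At
$r=c_0/\lambda$ the two orbits of (7) are thus $O(\lambda)$ apart. They remain
so, because that of $g_W$ runs into a sink. Derivatives are estimated from the
equations, and we have
\begin{equation}
g_{M,\lambda}-g_M=O(\lambda^2r^2)\quad(r\le c_0/\lambda),\qquad
g_{M,\lambda}-g_W=O(r^{-1}+\lambda)\quad(r\ge R_0).
\tag{11}
\end{equation}

To add spin, replace $dt$ in the metric (6) by $dt+\vartheta$, where
$\vartheta$ is a small stationary spatial 1-form. To first order the only new
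Ricci components are
$\Ric(\partial_t,\partial_i-\vartheta_i\partial_t)
=(2N)^{-1}\nabla^j[N^3(d\vartheta)_{ji}]$, with $\nabla$ the spatial
connection. The linearized form of (2) is then
\begin{equation}
\nabla^j\bigl[N^3(d\vartheta)_{ji}\bigr]+4\rho N^3\vartheta_i=0 ,
\tag{12}
\end{equation}
whose divergence is the scalar equation. For
$\vartheta=\omega(r)r^2N^{-2}\sin^2\theta\,d\phi$ this says that
$r^4\nu^{-1}d\omega/dr$ is constant, as in the slow-rotation formalism.$^{9,14}$
On the background $g_{M,\lambda}$ we take
\begin{equation}
j_\lambda=-2\omega r^2\sin^2\theta\,dt\,d\phi,\qquad
\omega=6J\int_r^\infty\nu\,r^{-4}dr .
\tag{13}
\end{equation}
Here $\nu=1+O(\lambda^2r^2)$ for $r\le c_0/\lambda$, and $\nu=O(\lambda r)$
beyond. So $j_\lambda=O(r^{-2})$ everywhere, and $j_\lambda-j_0=O(\lambda^2)$
for $r\le c_0/\lambda$.

Let $\zeta(r)$ be a fixed cut-off, zero for $r\le R_0$ and one for $r\ge2R_0$.
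Our approximate solution is $\psi=\lambda t$ together with
\begin{equation}
\hat g=g_0+\zeta\,(g_{M,\lambda}+j_\lambda-g_M-j_0).
\tag{14}
\end{equation}
For $r\le c_0/\lambda$, one integration of (9) gives
\begin{equation}
\hat g=g_0+\lambda^2r^2(dr^2-2\,dt^2)+O(\lambda^2r+\lambda^4r^4).
\tag{15}
\end{equation}
When $g_0=g_M$ this is the close-to-Schwarzschild approximation of Ref.~3. That
formula breaks down near $r=1/\lambda$, but (14) does not.

Let us estimate the error. For $r\le2R_0$ the two parts of
$\mathcal E(\hat g,\lambda t)$ are $O(\lambda^2)$ and $O(\lambda)$. For
$r\ge2R_0$ we have $\hat g=g_{M,\lambda}+j_\lambda+q$, where $q=O(r^{-3})$ is
the remainder in (4). Define
\[
\mathcal R(g,j,q)=\Ric(g+j+q)-\Ric(g)-\Ric'_g(j).
\]
The tensor part of $\mathcal E$ is $\mathcal R(g_{M,\lambda},j_\lambda,q)$.
Each term of $\mathcal R$ has two derivatives and is at least linear in $q$ or
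quadratic in $j$, so this is $O(r^{-5})$. Moreover $\mathcal R(g_M,j_0,q)=0$,
since $g_0$ is a vacuum field. Subtracting this and using (11) gains a factor
$\lambda^2r^2$ for $r\le c_0/\lambda$. For the scalar part, $\Box t$ vanishes
identically in the metric $g_{M,\lambda}+j_\lambda$, so only $q$ contributes.
Thus
\begin{equation}
\mathcal E(\hat g,\lambda t)=
\begin{cases}
\bigl(O(\lambda^2r^{-3}),\,O(\lambda r^{-4})\bigr),&r\le c_0/\lambda,\\
\bigl(O(r^{-5}),\,O(r^{-5})\bigr),&r\ge c_0/\lambda .
\end{cases}
\tag{16}
\end{equation}
The next section shows that this error can be removed, with the following
outcome.

\medskip\noindent\textbf{Theorem.} \emph{Let $g_0$ be a source and $n\ge2$ an
integer, and let $\ve\in(0,1)$ lie outside a certain finite set. There are
constants $\lambda_0,C>0$ such that, for $0<|\lambda|<\lambda_0$, there exist a
stationary symmetric tensor $h$ and a stationary function $\chi$ of class $C^n$
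on $E$, with
\begin{equation}
|\partial^kh|+|\partial^k\chi|\le C|\lambda|^{1-\ve}r^{-2-\ve-k}
\qquad(0\le k\le n),
\tag{17}
\end{equation}
for which
\begin{equation}
dS^2=e^{2(\lambda t+\chi)}(\hat g+h)_{\alpha\beta}dx^\alpha dx^\beta
+e^{-4(\lambda t+\chi)}dy^2
\tag{18}
\end{equation}
satisfies $R_{AB}=0$ exactly, for all $t,y$ and all $x\in E$. If the source is
axisymmetric, so is the solution, and its Komar angular momentum is $J$. If the
source is static (invariant under $t\to-t$) or circular (axisymmetric and
invariant under $(t,\phi)\to(-t,-\phi)$), so is $g=\hat g+h$, and $\chi=0$.}

\medskip
In particular $g\to g_0$ on compact sets as $\lambda\to0$, while for fixed
$\lambda$ it approaches (8) at infinity. In every case the substitution
$t\to t-\chi/\lambda$ preserves stationarity and makes $\Phi=e^{\lambda t}$.

\section{FROM THE APPROXIMATION TO EXACT SOLUTIONS}

Let $\sL$ be the linearization of $\mathcal E$, acting on stationary pairs. For
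a stationary vector field $X$ put $\sD X=(\mathcal L_Xg,\,X\psi)$. At a solution
of (2) we have $\sL\sD=0$ and $\sB\sL=0$. We use the pairing
\begin{equation}
\langle(k,\kappa),(F,f)\rangle
=\int\bigl(k^{\alpha\beta}\bar F_{\alpha\beta}-12\kappa f\bigr)\sqrt{-g}\,d^3x .
\tag{19}
\end{equation}
In it, $-\mathcal E$ is the gradient of $\int(R-6|d\psi|^2)\sqrt{-g}\,d^3x$, so
$\sL$ is formally self-adjoint at a solution. For a compactly supported pair
$\mathcal F$, integration by parts gives
\begin{equation}
\langle\sD X,\mathcal F\rangle=-2\int X\cdot\sB\mathcal F\,\sqrt{-g}\,d^3x .
\tag{20}
\end{equation}

\subsection{PERTURBATIONS OF THE REGULAR SOLUTION}

Set $\lambda=1$ and let $0<\ve<1$. Suppose that $u=(k,\kappa)$ is a smooth
stationary solution of $\sL u=0$ on the background $(g_W,t)$ for $r>0$, with
\begin{equation}
u=O(r^{1+\ve})\quad(r\to0),\qquad u=O(r^\ve)\quad(r\to\infty).
\tag{21}
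\end{equation}
We will show that $u$ is pure gauge. A prime denotes $d/ds$, where $s$ is
proper radial distance, and $\triangle$ is the Laplacian of the unit sphere.
The equations split into parts even and odd under $(t,\psi)\to(-t,-\psi)$.

The even part $(k_{tt},k_{ij})$ is a perturbation of the static equations
$N\Ric=\nabla^2N$, $\nabla^i\nabla_iN=2\rho N$, where $\Ric$ is now spatial and
$\rho=3/N^2$. Following Israel,$^{15}$ we use the level surfaces of $N$. Let
$H$, $K$ and $\Sigma$ be their mean curvature, Gauss curvature and trace-free
second fundamental form, and let $\Delta_2$ be their Laplacian. Put
$a=|\nabla N|/N$ and $b=a+H/2$. The lapse, Riccati, Gauss and Codazzi equations
give
\begin{equation}
\begin{aligned}
aN\,\partial_Na&=2\rho+a^2-2ab,\\
aN\,\partial_Nb&=\rho-a^2+ab-b^2-\tfrac12\bigl(|\Sigma|^2+a\Delta_2a^{-1}\bigr),\\
K&=b^2-a^2-\rho-\tfrac12|\Sigma|^2,\qquad \mathrm{div}\,\Sigma=db .
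\end{aligned}
\tag{22}
\end{equation}
In the background $a=N'/N>0$, $b=a+r'/r$, $K=r^{-2}$ and $\Sigma=0$. Also
$a/r$ has a positive limit at the centre, and $ar$ has one at infinity.

A radial gauge vector $\delta N/N'$ removes $\delta N$, and a tangential one,
found by integrating in $s$, removes the mixed components $k_{sA}$. (Here $A,B$
label angles.) In this gauge $\delta a/a=-\frac12k_{ss}$, which by (21) is
$O(r^{\ve-1})$ at the centre and $O(r^\ve)$ at infinity. Varying the first two
lines of (22), and using $ab-2a^2-b'=K$, we find
\begin{equation}
(ar^2\delta a)'=-2a^2r^2\delta b,\qquad
(Nr^2\delta b)'=\tfrac12N(\triangle+2)\frac{\delta a}a .
\tag{23}
\end{equation}
Let $\Psi$ be the coefficient in $ar^2\delta a$ of a spherical harmonic $Y$ with
$\triangle Y=-LY$, where $L=\ell(\ell+1)$.

The odd part $(k_{ti},\kappa)$ enters through the gauge-invariant form
$\vartheta=-N^{-2}k_{ti}dx^i-d\kappa$, which obeys (12). By (21), $\vartheta$
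and $d\vartheta$ are $O(r^\ve)$ at the centre, and $\vartheta=O(r^{\ve-1})$ at
infinity. For $\ell=0$ the form is closed, so it vanishes by (12). For
$\ell\ge1$ there are axial modes $\vartheta=\Psi\,{*dY}$, with $*$ the Hodge
star of the unit sphere, and polar modes
$\vartheta=\vartheta_1Y\,ds+\vartheta_2\,dY$. For the latter put
$\Psi=N^3(\vartheta_2'-\vartheta_1)$. Then (12) gives
$\vartheta_1=-L\Psi/(12Nr^2)$ and $\vartheta_2=-\Psi'/(12N)$.

In all three cases the amplitude satisfies
\begin{equation}
(\Pi\Psi')'=\Pi\,V\,r^{-2}\,\Psi .
\tag{24}
\end{equation}
The table lists the coefficients, the bounds implied by (21), and the exponents
of the two independent solutions at each end, with
$\gamma_\pm=-1\pm\sqrt{2L-3}$.
\begin{center}
\begin{tabular}{l|cc|cc|cc}
 & & &\multicolumn{2}{c|}{$r\to0$}&\multicolumn{2}{c}{$r\to\infty$}\\
 &$\Pi$&$V$&bound&exponents&bound&exponents\\ \hline
even&$N/a^2$&$L-2$&$r^{3+\ve}$&$\ell+2,\ 1-\ell$&$r^\ve$&$\gamma_\pm$\\
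axial&$N^3$&$L-4v$&$r^{2+\ve}$&$\ell+1,\ -\ell$&$r^\ve$&$\gamma_\pm$\\
polar&$1/N$&$L-4v$&$r^{2+\ve}$&$\ell+1,\ -\ell$&$r^{2+\ve}$&$\gamma_\pm+2$
\end{tabular}
\end{center}
For $\ell\le1$ the bound at the centre excludes both exponents, so $\Psi=0$.
For $\ell\ge2$ we have $\gamma_+\ge2$ and $\gamma_-\le-4$, so $\Psi$ tends to
zero at both ends. Since $V>0$ by (10), the maximum principle again gives
$\Psi=0$.

Thus $\vartheta=0$, and the odd part of $u$ is $\sD(\kappa\,\partial_t)$. In the
even part $\delta a=0$, so $k_{ss}=0$, and $\delta b=0$ by (23). The last
equation of (22) makes $\delta\Sigma$ divergence-free, and on $S^2$ such a
trace-free tensor is zero. The variation of the second fundamental form
therefore vanishes, which means that $r^{-2}k_{AB}$ is independent of $s$. By
the Gauss equation it does not change the curvature of the unit sphere, so it
is a Lie derivative of the round metric. Undoing the choice of gauge, we have
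$u=\sD Z$ for a smooth stationary $Z$.

We also need the size of $Z$. Its components satisfy
\[
k_{tt}=-2NN'Z^s,\qquad k_{ss}=2(Z^s)',\qquad
k_{sA}=\partial_AZ^s+r^2(Z_A)',\qquad Z^t=\kappa ,
\]
where $Z_A$ is lowered with the round metric. At the centre the first relation
gives $Z^s\to0$, and the second then gives $Z^s=O(r^{2+\ve})$. By the third,
$Z^A$ is within $O(r^{1+\ve})$ of a limit. This limit is a rotation because
$r^{-2}k_{AB}\to0$, and we subtract it. Also $\kappa=O(r^{2+\ve})$, because
$\kappa\to0$ and $d\kappa=-N^{-2}k_{ti}dx^i$. At infinity the same relations
give $Z^s=O(r^{1+\ve})$ and $Z^A,Z^t=O(r^\ve)$. In our frame, therefore,
\begin{equation}
u=\sD Z,\qquad |Z|\le Cr^{2+\ve}\quad(r\to0),\qquad
|Z|\le Cr^{1+\ve}\quad(r\to\infty).
\tag{25}
\end{equation}

\subsection{SOLUTION OF THE LINEAR EQUATIONS}

Let $H^m_\tau$ be the space of stationary fields with finite norm
\[
\|F\|^2=\sum_{k\le m}\int r^{2k-2\tau-3}|\partial^kF|^2\,d^3x ,
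\]
and put
\[
\mathcal X=H^{n+2}_{-2-\ve},\qquad \mathcal Y=H^n_{-4-\ve},\qquad
\mathcal Z=H^{n-1}_{-5-\ve},
\]
so that $\sL:\mathcal X\to\mathcal Y$ and $\sB:\mathcal Y\to\mathcal Z$. We
consider two backgrounds:
\begin{itemize}
\item[(I)] $(g_0,0)$ on $E$, with $\lambda=0$ and no boundary conditions on
$\mathcal X$;
\item[(II)] $(g_W,t)$ on $\mathbb R^3\setminus\{0\}$, with $\lambda=1$.
\end{itemize}
For a source of type (b), all fields are taken to be axisymmetric. Our aim is
to show that, on both backgrounds, $\sB$ is onto and $\sL\mathcal X=\ker\sB$.

We use the following theorem.$^{16}$ Suppose that an elliptic operator tends,
with all derivatives of its coefficients, to a dilation-invariant elliptic
operator at each end, and has Lopatinskii conditions on any compact boundary.
Then it is Fredholm on weighted Sobolev spaces for all weights outside a
discrete set. If there is no boundary, this holds also in negative orders. Our
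limiting operators are those of flat space and of (8), and their exceptional
weights give the finite set in the Theorem.

\medskip\noindent\emph{The ranges have finite codimension.} Define the
gauge-fixed operators$^{17}$
\begin{equation}
\sT X=\beta(\mathcal L_Xg)=\Box X+\Ric\,X,\qquad
\sP(h,\chi)=\sL(h,\chi)-\bigl(\tfrac12\mathcal L_{\beta h}g,\,0\bigr).
\tag{26}
\end{equation}
On each component their principal part is a constant multiple of
$g^{ij}\partial_i\partial_j$. This is elliptic where $\partial_t$ is timelike.
In case (b) of (I), $g^{ij}\xi_i\xi_j>0$ whenever $\xi\ne0$ and
$\xi(\partial_\phi)=0$, because $\xi$ then annihilates a timelike vector. By
compactness the operators become elliptic when $\Box$ is replaced by
$\Box+C_0r^{-4}\mathcal L_{\partial_\phi}^2$ with $C_0$ large. This does not
change their action on axisymmetric fields.

In (I) the boundary is timelike. We give $\sT$ Dirichlet conditions. For $\sP$
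we require $\chi$, $\beta h$ and the tangential components of $\bar h$ to vanish
on the boundary, a triangular set of the kind used by Kreiss and
Winicour.$^{18}$ With frozen coefficients, a decaying solution has
$\bar h=c\,e^{i\xi\cdot x-\sigma x_\perp}$ with $\sigma>0$. The conditions give
in turn $c_{\parallel\parallel}=0$, $c_{\perp\parallel}=0$ and
$c_{\perp\perp}=0$, so they are of Lopatinskii type.

The range of $\sB$ contains that of $\sT$, so it has finite codimension. For
$\mathcal F$ in a subspace of $\ker\sB$ of finite codimension, we can solve
$\sP(h,\chi)=\mathcal F$ linearly in $\mathcal F$. Applying $\sB$ gives
$\sT(\beta h)=0$, and $\beta h$ vanishes on any boundary. Hence $\beta h$ lies
in a finite-dimensional space. After finitely many further conditions on
$\mathcal F$ it is zero, and $\sL(h,\chi)=\mathcal F$. So $\sL\mathcal X$ has
finite codimension in $\ker\sB$. Both ranges are therefore closed, and it is
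enough to study the functionals which annihilate them.

\medskip\noindent\emph{The annihilators.} Through (19), a functional on
$\mathcal Y$ is a distribution $u=(k,\kappa)$ of Sobolev order $-n$. In (I) it
is supported in $E$ and has weight $r^{1+\ve}$ at infinity. In (II) it has the
weights (21), since $\sqrt{-g}$ grows like $r$. A functional on $\mathcal Z$ is
a vector distribution $X$ of order $1-n$, whose weights have one more power of
$r$. We say that such an $X$ has \emph{dual growth}.

If $X$ annihilates the range of $\sB$, then $\sD X=0$ by (20), so $X$ is a
smooth Killing field. In (I) it vanishes on the inner side of $\partial E$. In
(II) it extends to the centre, where it vanishes with its first derivatives. In
both cases $X=0$, and so $\sB$ is onto.

Now let $u$ annihilate $\sL\mathcal X$. Then $\sL u=0$, and in (I) this holds
across $\partial E$ too. We claim that $u=\sD(X+Z)$, where $X$ has dual growth,
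$Z$ is smooth and obeys the corresponding pointwise bounds, and in (I) the sum
$X+Z$ is supported in $E$.

In (II), the Fredholm property lets us choose $X$ of dual growth so that
$\sT X-\beta k$ is smooth and compactly supported. Then $\sP(u-\sD X)$ is also
smooth and compactly supported. By interior estimates on dyadic shells,
$u-\sD X$ is smooth and obeys (21). The claim follows from (25).

In (I), let $E'$ be the open exterior of a slightly smaller sphere. Extend
$\sT$ from a neighbourhood of the closure of $E'$ to an elliptic operator on
$\mathbb R^3$. By analyticity, a solution of the adjoint equation which
vanishes off $E'$ vanishes everywhere. The cokernel can thus be spanned by
fields supported off $E'$, and there is an $X$ of dual growth with
$\sT X=\beta k$ on $E'$. The pair $u-\sD X=(k_1,\kappa)$ is annihilated by
$\sP$ on $E'$, so it is analytic and $O(r^{1+\ve})$. On the collar
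$E'\setminus E$ we have $\kappa=0$ and $k_1=\mathcal L_Zg_0$ with $Z=-X$. Hence
$\kappa=0$ throughout.

To extend $Z$ we use Nomizu's argument, in the form applied to static metrics
by An and Huang.$^{19}$ The equation $\mathcal L_Zg_0=k_1$ implies a relation
\[
\nabla\nabla Z=\mathrm{Riem}*Z+(\text{terms linear in }\nabla k_1),
\]
which is a linear ODE for $(Z,\nabla Z)$ along any curve. Its coefficients are
analytic, so a local solution of $\mathcal L_Zg_0=k_1$ continues along every
path. As $E'$ is simply connected, $Z$ extends to all of it, and it remains
stationary (and axisymmetric in case (b)) by analyticity. Integrating the ODE
along rays, with $\mathrm{Riem}=O(r^{-3})$, gives $|Z|\le Cr^{2+\ve}$. This
proves the claim.

Finally, take $\mathcal F\in\ker\sB$ and multiply it by a cut-off $\zeta_*$
which varies only on one dyadic shell near each end. By (20),
\[
\langle u,\zeta_*\mathcal F\rangle
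=-2\int(X+Z)\cdot[\sB,\zeta_*]\mathcal F\,\sqrt{-g}\,d^3x .
\]
Nothing arises at $\partial E$, since a distribution of order $1-n$ supported
in $E$ annihilates any $H^{n-1}$ field which vanishes on $E$. The right side is
bounded by a constant times the norm of $\mathcal F$ on the shells, and this
tends to zero as they recede. So $u$ annihilates $\ker\sB$, and
$\sL\mathcal X=\ker\sB$.

Let $\sS$ be a bounded right inverse of $\sB$, and let $\sG$ be a bounded right
inverse of $\sL:\mathcal X\to\ker\sB$ composed with $1-\sS\sB$. Labelling the
two backgrounds by $i=1,2$, we have obtained
\begin{equation}
\sL_i\sG_i+\sS_i\sB_i=1,\qquad \sB_i\sS_i=1 .
\tag{27}
\end{equation}
For $i=2$ we restore $\lambda$ by scaling $t$ and $x^j$. The norms of
$\mathcal X$, $\mathcal Y$ and $\mathcal Z$ all change by the same factor, so
those of $\sG_2$ and $\sS_2$ do not depend on $\lambda$.

\subsection{SOLUTION OF THE FULL EQUATIONS}

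From now on $\sL$, $\sB$ and the three spaces refer to $(\hat g,\lambda t)$ on
$E$. We join the two linear theories with logarithmic cut-offs, as is done in
gauge theory.$^{20}$ Choose functions $\zeta_1,\zeta_2$ of $\ln r/|\ln\lambda|$
such that $\zeta_1^2+\zeta_2^2=1$, with $\zeta_1=0$ for $r\ge\lambda^{-2/3}$ and
$\zeta_2=0$ for $r\le\lambda^{-1/3}$. Define
\[
\sG=\sum_i\zeta_i\sG_i\zeta_i,\qquad \sS=\sum_i\zeta_i\sS_i\zeta_i .
\]
These are bounded uniformly in $\lambda$. By (27),
\begin{align*}
\sL\sG+\sS\sB-1&=\sum_i\bigl[(\sL\zeta_i-\zeta_i\sL_i)\sG_i\zeta_i
+\zeta_i\sS_i(\zeta_i\sB-\sB_i\zeta_i)\bigr],\\
\sB\sS-1&=\sum_i(\sB\zeta_i-\zeta_i\sB_i)\sS_i\zeta_i .
\end{align*}
On the support of $\zeta_i$, the background $(\hat g,\,r\,d\psi)$ differs from
the $i$th model by $O(\lambda^{1/3})$, by (11) and (14). Also
$r\,d\zeta_i/dr=O(1/|\ln\lambda|)$. Therefore
\begin{equation}
\|\sL\sG+\sS\sB-1\|+\|\sB\sS-1\|\le C/|\ln\lambda| .
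\tag{28}
\end{equation}

For $w=(h,\chi)\in\mathcal X$ write
\[
\mathcal E(\hat g+h,\lambda t+\chi)=\mathcal E_0+\sL w+\mathcal Q(w).
\]
From (16) we get $\|\mathcal E_0\|_{\mathcal Y}\le C\lambda^{1-\ve}$. The
Sobolev inequality on dyadic shells gives
\begin{equation}
|\partial^kw|\le C\|w\|\,r^{-2-\ve-k}\qquad(k\le n).
\tag{29}
\end{equation}
The weight $r^{-2-\ve}$ is bounded on $E$, and $H^n$ is an algebra. So for
small $w_1,w_2$, uniformly in $\lambda$,
\[
\|\mathcal Q(w_1)-\mathcal Q(w_2)\|_{\mathcal Y}
\le C(\|w_1\|+\|w_2\|)\,\|w_1-w_2\| .
\]
It follows from (28) that, for small $\lambda$, the map
\[
\mathcal F\mapsto-(\sL\sG+\sS\sB)^{-1}\bigl[\mathcal E_0+\mathcal Q(\sG\mathcal F)\bigr]
\]
is a contraction of a ball of radius $C\lambda^{1-\ve}$ in $\mathcal Y$. At its
fixed point, $w=\sG\mathcal F$ obeys (17) by (29), and
\begin{equation}
\mathcal E(\hat g+h,\lambda t+\chi)=-\sS\sB\mathcal F .
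\tag{30}
\end{equation}

The right side is removed by the Bianchi identity, as in Kuranishi's
deformation theory.$^{21}$ Let $\sB_w$ be the operator (3) of the corrected
fields, so that $\|\sB_w-\sB\|\le C\|w\|$. Applying it to (30) gives
$\sB_w\sS(\sB\mathcal F)=0$. But $\|\sB_w\sS-1\|<1$ by (28). Hence
$\sB\mathcal F=0$, and (18) is an exact solution.

Suppose that the source is invariant under a compact group of maps
$(t,x)\to(\pm t,Ox)$ with $O$ orthogonal, and let these act on $\psi$ with the
same sign as on $t$. Then $(\hat g,\lambda t)$ is invariant. Averaging $\sG_i$
and $\sS_i$ over the group preserves (27), and makes the fixed point invariant.
In the static and circular cases this gives $\chi=-\chi$, so $\chi=0$. In the
axisymmetric case $\Ric(\partial_\phi,\cdot)=0$, so the Komar integral is the
same on all large spheres. At infinity $q$ and $h$ contribute nothing, being
$o(r^{-2})$ with corresponding derivative bounds, and (13) contributes
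$-\frac16r^4\nu^{-1}d\omega/dr=J$. This completes the proof of the Theorem.

\section{TWO EXACT 4D SOLUTIONS}

Each metric (18) gives two solutions of Einstein's equations with induced
matter, according to whether the factor $\Phi^2$ is counted as part of
spacetime. To keep the formulae short we take a static or circular source whose
slices $t=$ constant are spacelike, as they are for Kerr. Then
$\Phi=e^{\lambda t}$, and $\lambda$ may have either sign. We write
$N=(-g^{tt})^{-1/2}$ for the lapse and $n_\alpha=-N\partial_\alpha t$ for the
unit normal.

\subsection{SOLUTION WITH A ROTATING STIFF FLUID}

For the stationary metric $g=\hat g+h$, equation (2) gives
\begin{equation}
T_{\alpha\beta}=(\rho+p)n_\alpha n_\beta+p\,g_{\alpha\beta},\qquad
\rho=p=3\lambda^2N^{-2}.
\tag{31}
\end{equation}
The fluid has no vorticity, but it is carried round differentially by frame
dragging. Choose for the source a Kerr field with $0<|J|\le M^2$, and take
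$R_1$ between the horizon and $2M$. For small $\lambda$, (17) shows that $g$
has an ergoregion. It has angular momentum $J$ and tends to (8) at infinity.
This is an exact rotating solution of the kind sought in Ref.~9, with no
assumption of slow rotation.

\subsection{SOLUTION WITH RADIATION, HEAT FLOW AND VISCOSITY}

For the time-dependent metric $\tilde g=\Phi^2g$, the conformal transformation
law and (2) give $\tilde R=0$ and
\begin{equation}
\tilde T_{\alpha\beta}=8\psi_\alpha\psi_\beta-2|d\psi|^2g_{\alpha\beta}
-2\nabla_\alpha\nabla_\beta\psi .
\tag{32}
\end{equation}
By symmetry $n^\alpha\partial_\alpha N=0$, and the extrinsic curvature
$K_{\alpha\beta}$ of the slices is trace-free. We have
\[
N\nabla_\alpha\nabla_\beta t=-K_{\alpha\beta}
+n_\alpha\partial_\beta\ln N+n_\beta\partial_\alpha\ln N .
\]
The 4-velocity $\tilde u_\alpha=\Phi n_\alpha$ has shear
$\tilde\sigma_{\alpha\beta}=\Phi K_{\alpha\beta}$, so (32) becomes
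\begin{equation}
\tilde T_{\alpha\beta}=(\tilde\rho+\tilde p)\tilde u_\alpha\tilde u_\beta
+\tilde p\,\tilde g_{\alpha\beta}+\tilde q_\alpha\tilde u_\beta
+\tilde u_\alpha\tilde q_\beta-2\eta\,\tilde\sigma_{\alpha\beta},
\tag{33}
\end{equation}
with
\begin{equation}
\tilde\rho=3\tilde p=\frac{6\lambda^2}{N^2\Phi^2},\qquad
\tilde q_\alpha=-\frac{2\lambda}{N\Phi}\,\partial_\alpha\ln N,\qquad
\eta=-\frac{\lambda}{N\Phi}.
\tag{34}
\end{equation}
In the spherical case the shear vanishes, and this is the radiating solution of
Ref.~3. When $J\ne0$ the shear cannot vanish identically, since the Komar
integral is linear in $K_{\alpha\beta}$. Rotation therefore brings in a viscous
stress, whose coefficient is positive for $\lambda<0$ and is then fixed by the
density: $\eta=(\tilde\rho/6)^{1/2}$.

\section{DISCUSSION AND CONCLUSION}

We have extended the close-to-Schwarzschild approximation to the metric (14),
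which can be built on any source satisfying (4) and (a) or (b). We have proved
that it lies within (17) of an exact 5D vacuum solution at all radii in $E$.
The main ingredients are the absence of stationary modes of Wyman's regular
solution under the bounds (21), and the solvability (27) of the linear
equations on both backgrounds. The resulting 4D matter is a stiff fluid (31),
or radiation with heat flow and viscosity (34).

The solutions are limits of a convergent iteration, and are not given in closed
form. We make no claim about their uniqueness or stability, or about what lies
inside $\partial E$. The threshold $\lambda_0$ depends on that boundary, and in
the Kerr case the boundary cannot be replaced by a regular Killing horizon. The
generator $\xi=\partial_t+\Omega\partial_\phi$ of such a horizon would have
$\Ric(\xi,\xi)=0$, whereas (2) gives $6\lambda^2$.$^6$ Also, the ratio
$|\tilde q|/\tilde\rho=|\nabla N|/(3|\lambda|)$ is large near a massive source,
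so the matter (33) violates the dominant energy condition there, just as in the
spherical case. The natural next problems are to supply a material interior,
and to give up stationarity so that a black hole can grow by absorbing the
scalar field.

\end{document}
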